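\documentclass[a4paper,reqno,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\hC}{\widehat{\mathcal{C}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
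\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\vect}{\mathrm{vec}}
\newcommand{\ptr}{\mathrm{ptr}}
\newcommand{\mt}{\mathsf{t}}
\newcommand{\ld}{\backslash}

\begin{document}

\title{Generic fusion categories and their regularisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A generic fusion category is a system of $6j$-symbols which depend on parameters in a group or groupoid, are defined only for generic values, and satisfy the pentagon equation and a non-degeneracy condition. No unit and no duals are assumed.
We prove that every such system is the generic part of a unique graded tensor category with finite components. Its neutral component is a finite tensor category, in general non-semisimple.
Crossed actions, $\chi$-crossed braidings, twists and modified traces which are given only in generic degrees extend uniquely to all degrees.
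As an application we classify the non-degenerate solutions of the pentagon equation with vertex parameters in terms of exact module categories over finite tensor categories.
For matrix solutions in prime dimension and characteristic zero, the only one is the cyclic quantum dilogarithm.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
{\small\tableofcontents}

\section{Introduction}

\subsection{Background and motivation}

Non-semisimple quantum invariants of $3$-manifolds are built from two kinds of algebraic input. The first is a single finite tensor category which is not semisimple, as in~\cite{DGGPR22}. The second is a family of \emph{semisimple} categories $\cC_g$, indexed by the generic elements $g$ of an infinite group. Such families underlie Kashaev's quantum dilogarithm invariant~\cite{Ka94,BB04,GKT12}, the modified Turaev--Viro invariants~\cite{GPT11}, and the surgery invariants of~\cite{CGP14}.

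Gainutdinov, Runkel and Wang~\cite{GRW26} introduced $\chi$-crossed ribbon categories, for a crossed module $\chi\colon G\to H$, with the aim of treating both kinds of input together. Quantum groups at roots of unity show how this can work. They give a $G$-graded category whose generic components are semisimple and whose neutral component is the finite tensor category of a small quantum group.

It is not clear from the definitions that this picture is general. A state sum of the second kind only evaluates $6j$-symbols at generic parameters. These are typically singular at the neutral element, and the tensor unit is not among their labels. One may therefore ask whether there are generic solutions of the pentagon and hexagon equations which belong to no finite tensor category, and whether the generic data determine the finite tensor category when there is one. We answer both questions: under a non-degeneracy condition which is also necessary, the finite tensor category always exists and is unique.

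\subsection{Main results}

We work over an algebraically closed field $\K$, of any characteristic unless stated otherwise.

\subsubsection{Regularisation}

Let $\cG$ be a group, or more generally a groupoid, and let $U\subset\cG$ be a \emph{large} subset (Definition~\ref{def:large}), for instance a symmetric dense open subset of an algebraic group. A \emph{generic fusion category} consists of finite semisimple categories $\cC_g$ for $g\in U$, of tensor products
\begin{equation}
\otimes\colon\cC_g\times\cC_h\longrightarrow\cC_{gh}\qquad\text{for } g,\,h,\,gh\in U
\end{equation}
without zero divisors, and of associators satisfying the pentagon equation wherever it makes sense. The one further axiom is \emph{non-degeneracy}: the $6j$-symbols, which form invertible matrices indexed by one pair of opposite edges of the tetrahedron, also form invertible matrices for a second such pair (Definition~\ref{def:generic}). The dependence on the parameters need not be algebraic or even continuous.

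\begin{theorem}[Thm.~\ref{thm:regularisation}]\label{thm:intro-reg}
Restriction to $U$ is a bijection, on equivalence classes, from $\cG$-graded tensor categories with non-zero finite components which are semisimple over $U$, to generic fusion categories over $(\cG,U)$.
\end{theorem}

We call the graded tensor category $\hC$ attached to $\cC$ its \emph{regularisation}. Thus the unit, the duals, and all non-semisimple components with their non-split extensions are created by the generic $6j$-symbols.

Theorem~\ref{thm:intro-reg} is a categorical form of Weil's theorem that a birational group law comes from an algebraic group~\cite{We55}. We follow his idea of using generically defined left translations. The closest results for tensor categories are the construction of abelian envelopes from splitting objects in~\cite{BEO23,Co21}, and Stroi\'nski's theorem that a unit can be adjoined to a rigid semigroup category~\cite{St24}. In these works the tensor product is defined everywhere and duals are part of the hypotheses. Likewise, the $6j$-symbols of~\cite{GPT11,GKT12} are extracted from a monoidal category with duality morphisms which is given in advance.

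\subsubsection{$\chi$-Crossed ribbon structures}

Let $\chi\colon G\to H$ be a crossed module and let $U\subset G$ be large and $H$-stable. The structures of~\cite{GRW26} have generic versions, in which data and axioms are only given where all degrees lie in $U$.

\begin{theorem}[Thm.~\ref{thm:crossed}, Prop.~\ref{prop:locus}]\label{thm:intro-crossed}
A generic $H$-crossed action, $\chi$-crossed braiding or ribbon twist on $\cC$ extends uniquely to $\hC$. In the braided case, the set of degrees in which $\hC$ is not semisimple is a union of subgroups of $G$.
\end{theorem}

In particular, generic $\chi$-crossed ribbon data determine a finite ribbon category $\hC_1$.

\subsubsection{The pentagon equation with parameters}

No group is needed in Theorem~\ref{thm:intro-reg}. For the pair groupoid of a set $I$, one has $6j$-symbols depending on four parameters in $I$, one for each vertex of the tetrahedron. We show in Theorem~\ref{thm:modules} that there is then a finite tensor category $\cD$, unique up to Morita equivalence, such that the parameters are exact $\cD$-module categories $\cM_a$ and
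\begin{equation}
\cC_{ab}\simeq\Fun_\cD(\cM_a,\cM_b)\ .
\end{equation}

This has a consequence which can be stated without categories. Let $V=\K^N$, and consider invertible operators $S_{abcd}$ on $V\otimes V$, given for pairwise distinct $a,b,c,d\in I$, such that
\begin{equation}\label{eq:pentagon}
S^{12}_{abcd}\,S^{13}_{abde}\,S^{23}_{bcde}=S^{23}_{acde}\,S^{12}_{abce}
\end{equation}
on $V^{\otimes 3}$ for pairwise distinct $a,\dots,e$. A \emph{gauge transformation} replaces $S_{abcd}$ by
\begin{equation}
(u_{abc}\otimes u_{acd})\,S_{abcd}\,(u_{abd}\otimes u_{bcd})^{-1}\ ,\qquad u_{abc}\in GL(V)\ .
\end{equation}
We call $S$ \emph{non-degenerate} if each $S_{abcd}$ is a non-degenerate tensor in $\End(V)\otimes\End(V)$. This is the analogue of the condition imposed on classical $r$-matrices by Belavin and Drinfeld~\cite{BD82}. For each primitive $N$-th root of unity $q$ there is such a solution $S^q$ with $I=\K$, the \emph{cyclic solution} of Example~\ref{ex:cyclic}. It consists of the $6j$-symbols of cyclic modules over the quantum Borel algebra, which are expressed by the cyclic quantum dilogarithm~\cite{FK94,Ka94}.

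\begin{theorem}[Thm.~\ref{thm:matrix}]\label{thm:intro-matrix}
Let $\mathrm{char}(\K)=0$, let $I$ be infinite and let $N>1$. Every non-degenerate solution of~\eqref{eq:pentagon} comes from a non-semisimple Hopf algebra of dimension $N^2$. If $N$ is prime, then after removing at most one point from $I$, it is gauge equivalent to the pullback of a cyclic solution along an injection $I\to\K$.
\end{theorem}

Solutions without parameters are known to come from finite-dimensional Hopf algebras~\cite{BS93,Da01,Mi04}. For $N>1$ they are degenerate, so those results do not overlap with Theorem~\ref{thm:intro-matrix}. We are not aware of an earlier uniqueness theorem of this kind for the cyclic quantum dilogarithm.

\subsection{Applications to quantum topology}

Modified dimensions given in generic degrees extend to a modified trace on all projective objects of $\hC$ (Proposition~\ref{prop:trace}). Together with~\cite{CGHP26}, this shows that generic spherical $6j$-symbols over a group $G$ determine a non-compact homotopy quantum field theory which is defined for all flat $G$-bundles (Corollary~\ref{cor:hqft}).

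For surgery invariants, Theorem~\ref{thm:intro-crossed} produces input of the type proposed in~\cite{GRW26} from generic data alone. Two points are not treated here. The categories of~\cite{CGP14} have finitely many simple objects in a generic degree only modulo a periodicity group, which must be divided out before our results apply. Also, the construction of~\cite{DGGPR22} requires $\hC_1$ to be factorisable, and this is an additional condition.

\subsection{Structure of the paper}

Section~\ref{sec:generic} contains the definition of generic fusion categories and the basic example. In Section~\ref{sec:reg} we construct the regularisation. In Section~\ref{sec:crossed} we extend crossed actions, braidings, twists and traces. In Section~\ref{sec:pentagon} we apply the results to the pentagon equation.

\section{Generic fusion categories}\label{sec:generic}

In this section we define generic fusion categories (Definition~\ref{def:generic}) and check that graded tensor categories give rise to them (Proposition~\ref{prop:restriction}). All categories and functors are $\K$-linear. For tensor categories we follow~\cite{EGNO15}. In particular, the left dual $X^*$ comes with morphisms $X^*\otimes X\to\one$ and $\one\to X\otimes X^*$.

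\subsection{Large subsets}

Let $\cG$ be a groupoid. We call its morphisms \emph{degrees}, and write $gh$ for the composite of $g\colon a\to b$ and $h\colon b\to c$.

\begin{definition}\label{def:large}
A set $U$ of degrees is \emph{large} if $U=U^{-1}$ and if, for every object $b$ and every finite set $T$ of degrees with target $b$, the set
\begin{equation}
D_T=\{\,z \text{ with source } b \mid tz\in U\text{ for all }t\in T\,\}
\end{equation}
is non-empty. The sets $D_T$ are called \emph{domains}. A statement holds for \emph{almost all} $z$ if it holds on some domain.
\end{definition}

Domains with the same source are closed under finite intersections, and left translates of domains are domains. Since $U=U^{-1}$, there is also a mirror statement: for finitely many degrees $y$ with a common source, there is a degree $f$ with all $fy\in U$.

We call $z,z'$ \emph{adjacent} if $z^{-1}z'\in U$. The degrees adjacent to a given $z$ form a domain. A composable tuple $(g_1,\dots,g_n)$ is \emph{generic} if $g_ig_{i+1}\cdots g_j\in U$ for all $i\le j$.

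For a group, a symmetric subset is large precisely when its complement is small in the sense of~\cite{GPT11,CGP14}. For the pair groupoid of an infinite set $I$, which has one degree $(a,b)$ for all $a,b\in I$, the set of pairs with $a\ne b$ is large. From now on we fix $\cG$ and a large set $U$.

\subsection{The definition}

Suppose we are given
\begin{itemize}
\item a non-zero finite semisimple category $\cC_g$ for each $g\in U$;
\item a bilinear functor $\otimes\colon\cC_g\times\cC_h\to\cC_{gh}$ for each generic pair $(g,h)$;
\item natural isomorphisms $\alpha_{X,Y,Z}\colon X\otimes(Y\otimes Z)\to(X\otimes Y)\otimes Z$ for each generic triple, satisfying the pentagon equation for each generic quadruple.
\end{itemize}
A functor between finite semisimple categories is exact and has both adjoints. We write $E\mapsto E/Y$ for the \emph{right} adjoint of $-\otimes Y$, and $Z\mapsto Y\ld Z$ for the \emph{left} adjoint of $Y\otimes-$. We denote the counit of the first adjunction and the unit of the second by
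\begin{equation}
\varepsilon_E\colon(E/Y)\otimes Y\to E\ ,\qquad\eta_Z\colon Z\to Y\otimes(Y\ld Z)\ .
\end{equation}
For a generic triple $(f,g,h)$ and objects $E\in\cC_{fg}$, $Y\in\cC_g$, $Z\in\cC_{gh}$, put
\begin{equation}\label{eq:kappa}
\kappa_{E,Y,Z}\coloneqq(\varepsilon_E\otimes\id)\circ\alpha_{E/Y,\,Y,\,Y\ld Z}\circ(\id\otimes\eta_Z)\colon\ (E/Y)\otimes Z\longrightarrow E\otimes(Y\ld Z)\ .
\end{equation}

\begin{definition}\label{def:generic}
These data form a \emph{generic fusion category} $\cC$ over $(\cG,U)$ if
\begin{enumerate}
\item[(F1)] $X\otimes Y\ne0$ whenever $X$ and $Y$ are non-zero and the product is defined;
\item[(F2)] all morphisms $\kappa_{E,Y,Z}$ are invertible.
\end{enumerate}
\end{definition}

The matrix entries of $\kappa$ are the same $6j$-symbols as those of $\alpha_{X,Y,Z}$. They are now arranged so that the labels $X$ and $Z$ index the columns and rows.

Let $\sigma$ be an automorphism of $\cG$ preserving $U$. An \emph{equivalence} $\cC\to\cC'$ covering $\sigma$ is a family of equivalences $\Psi\colon\cC_g\to\cC'_{\sigma(g)}$, with natural isomorphisms $\Psi X\otimes\Psi Y\to\Psi(X\otimes Y)$ for generic pairs which are compatible with the associators for generic triples. An \emph{isomorphism} of equivalences is a family of natural isomorphisms which is monoidal on generic pairs. If $\sigma$ is not mentioned, it is the identity.

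\subsection{Generic parts of graded tensor categories}

A \emph{finite $\cG$-graded tensor category} $\cA$ consists of a non-zero finite abelian category $\cA_x$ for every degree $x$, bilinear products $\cA_x\times\cA_y\to\cA_{xy}$ with coherent associators, and units $\one\in\cA_{1_a}$ with $\End(\one)=\K$, such that all objects have left and right duals. The word ``finite'' refers to the components and not to $\cG$.

Each $\cA_{1_a}$ is a finite tensor category. If $\cG$ is a group, then $\bigoplus_x\cA_x$ is a faithfully graded tensor category. As in~\cite[Ch.\,4]{EGNO15}, tensoring with a non-zero object is exact and faithful, and the projective objects form a two-sided ideal.

\begin{proposition}\label{prop:restriction}
If $\cA_g$ is semisimple for all $g\in U$, then the restriction $\cA|_U$ is a generic fusion category.
\end{proposition}

\begin{proof}
Condition (F1) holds by faithfulness. We have $E/Y=E\otimes Y^*$ and $Y\ld Z=Y^*\otimes Z$. By the zig-zag identity, $\kappa$ is the inverse associator $(E\otimes Y^*)\otimes Z\to E\otimes(Y^*\otimes Z)$.
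\end{proof}

\begin{example}\label{ex:cyclic}
Let $q$ be a primitive $N$-th root of unity, $N>1$, and consider the Hopf algebra
\begin{equation}
B_q=\K\langle k,e\rangle/(k^N-1,\ ke-q\,ek)\ ,\qquad\Delta(k)=k\otimes k\ ,\qquad\Delta(e)=e\otimes1+k\otimes e\ .
\end{equation}
The element $e^N$ is central and primitive. Hence the categories $\cT_\xi$ of finite-dimensional modules over $B_q/(e^N-\xi)$, for $\xi\in\K$, form a finite $\K$-graded tensor category. Its neutral component is $\Rep(T_q)$ for the Taft algebra $T_q=B_q/(e^N)$, which is not semisimple.

For $\xi\neq0$ the algebra $B_q/(e^N-\xi)$ is a matrix algebra, with a single simple module $X_\xi$ of dimension $N$. For pairwise distinct $a,b,c\in\K$, choose isomorphisms $X_{b-a}\otimes X_{c-b}\cong V\otimes X_{c-a}$, where $V=\K^N$. The associators then become a solution $S^q$ of~\eqref{eq:pentagon}. We call it the \emph{cyclic solution}.
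\end{example}

\section{Regularisation}\label{sec:reg}

This section is devoted to the following theorem and to two extension principles which follow from it (Lemma~\ref{lem:descent} and Proposition~\ref{prop:equivalences}).

\begin{theorem}\label{thm:regularisation}
\leavevmode
\begin{enumerate}
\item For every generic fusion category $\cC$ over $(\cG,U)$ there is a finite $\cG$-graded tensor category $\hC$ with an equivalence $L\colon\cC\to\hC|_U$.
\item If $\cA$ is a finite $\cG$-graded tensor category which is semisimple over $U$, and $\cC=\cA|_U$, then $L$ extends to a graded monoidal equivalence $\Phi\colon\cA\to\hC$.
\end{enumerate}
\end{theorem}

\subsection{Multipliers}

Fix a generic fusion category $\cC$.

\begin{definition}
A \emph{multiplier} $F$ of degree $x$ consists of
\begin{itemize}
\item a domain $D$ such that $z,xz\in U$ for all $z\in D$;
\item functors $F\colon\cC_z\to\cC_{xz}$ for $z\in D$;
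\item natural isomorphisms $m_{Z,W}\colon F(Z\otimes W)\to F(Z)\otimes W$ for adjacent $z,z'\in D$, where $Z\in\cC_z$ and $W\in\cC_{z^{-1}z'}$,
\end{itemize}
such that for pairwise adjacent $z,z',z''\in D$ and $W'\in\cC_{z'^{-1}z''}$,
\begin{equation}\label{eq:multiplier}
\alpha_{F(Z),W,W'}\circ m_{Z,W\otimes W'}=(m_{Z,W}\otimes\id)\circ m_{Z\otimes W,W'}\circ F(\alpha_{Z,W,W'})\ .
\end{equation}
A \emph{morphism} of multipliers of degree $x$ is a family of natural transformations, given on some common domain and commuting with $m$ there. Two such families are identified if they agree for almost all $z$. We denote the resulting category by $\hC_x$.
\end{definition}

Kernels and cokernels can be formed separately for each $z$, because $-\otimes W$ is exact. Hence $\hC_x$ is abelian. If $F\in\hC_x$ and $F'\in\hC_y$ have domains $D$ and $D'$, then the composite $FF'$ is a multiplier of degree $xy$ with domain $D'\cap y^{-1}D$. Composition is associative and exact in both variables, and the identity functors are units. We take it as the tensor product of $\hC$.

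For $X\in\cC_g$, the functors $X\otimes-$ with $m=\alpha$ form a multiplier $L(X)$ of degree $g$, with domain $\{z\mid z,gz\in U\}$. If $z$ lies in the domain of $F$ and $Z\in\cC_z$, then~\eqref{eq:multiplier} says that $m_{Z,-}$ is an isomorphism of multipliers
\begin{equation}\label{eq:FL}
F\,L(Z)\cong L(F(Z))\ .
\end{equation}
In particular $L(X)L(Y)\cong L(X\otimes Y)$ for generic pairs. By the pentagon equation these isomorphisms are compatible with the associators.

We will use Kelly's doctrinal adjunction~\cite{Ke74} in the following form. Let $F^l$ and $F^r$ be the left and right adjoints of the functors which make up $F$. The mates of $m^{-1}$ and of $m$ are morphisms
\begin{equation}\label{eq:mates}
F^l(Z\otimes W)\to F^l(Z)\otimes W\ ,\qquad F^r(Z)\otimes W\to F^r(Z\otimes W)\ .
\end{equation}
They are automatically compatible with the associators and with the units and counits. Thus $F$ has a left dual in $\hC$ if and only if the first family is invertible on some domain, and then $F^*=F^l$. The same holds for right duals and the second family.

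\subsection{The generic components}

We show in four steps that $L\colon\cC_g\to\hC_g$ is an equivalence. Note that by (F1), tensoring in $\cC$ with a non-zero object is faithful, and therefore reflects isomorphisms.

\begin{lemma}\label{lem:summand}
Let $(g,h)$ be generic and let $Y\in\cC_g$ be non-zero. Every $Z\in\cC_{gh}$ is a direct summand of $Y\otimes W$ for some $W\in\cC_h$.
\end{lemma}

\begin{proof}
We may assume that $Z$ is simple. Choose $f$ such that $(f,g,h)$ is generic, a non-zero $X\in\cC_f$, and put $E=X\otimes Y$. Then $\Hom(X,E/Y)\cong\End(E)\neq0$. By (F1) and (F2),
\begin{equation}
E\otimes(Y\ld Z)\cong(E/Y)\otimes Z\ne0\ .
\end{equation}
So $Y\ld Z\neq0$, and $\eta_Z\colon Z\to Y\otimes(Y\ld Z)$ is non-zero.
\end{proof}

\begin{lemma}\label{lem:ff}
The functor $L\colon\cC_g\to\hC_g$ is fully faithful.
\end{lemma}

\begin{proof}
It is faithful by (F1). Let $\varphi\colon L(X)\to L(X')$ be a morphism given on a domain $D$. Choose $z\in D$ and a non-zero $Y\in\cC_z$, and put $E=X'\otimes Y$. Let $s\colon X\to E/Y$ and $j\colon X'\to E/Y$ be adjoint to $\varphi_Y$ and to $\id_E$. For $z'\in D$ adjacent to $z$ and $Z\in\cC_{z'}$ we compute
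\begin{equation}
\begin{aligned}
\kappa_{E,Y,Z}\circ(s\otimes\id_Z)
&=(\varphi_Y\otimes\id)\circ\alpha\circ(\id_X\otimes\eta_Z)
=\alpha\circ\varphi_{Y\otimes(Y\ld Z)}\circ(\id_X\otimes\eta_Z)\\
&=\alpha\circ(\id_{X'}\otimes\eta_Z)\circ\varphi_Z
=\kappa_{E,Y,Z}\circ(j\otimes\id_Z)\circ\varphi_Z\ .
\end{aligned}
\end{equation}
The first and last steps use~\eqref{eq:kappa}, the second uses that $\varphi$ commutes with $m=\alpha$, and the third is naturality of $\varphi$. By (F2) we get $s\otimes\id_Z=(j\otimes\id_Z)\circ\varphi_Z$.

Since $-\otimes Y$ is faithful, $j$ is a monomorphism, so it has a retraction $r$. Then $\varphi_Z=(r\circ s)\otimes\id_Z$ for almost all $z'$, that is, $\varphi=L(r\circ s)$.
\end{proof}

\begin{lemma}\label{lem:left-dual}
For every $Y\in\cC_g$, the multiplier $L(Y)$ has a left dual.
\end{lemma}

\begin{proof}
Let $(g,h,w)$ be generic, $Z\in\cC_{gh}$ and $W\in\cC_w$, and write $Z'=Y\ld Z$. The first mate in~\eqref{eq:mates} is the morphism $\mu\colon Y\ld(Z\otimes W)\to Z'\otimes W$ determined by
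\begin{equation}
(\id_Y\otimes\mu)\circ\eta_{Z\otimes W}=\alpha_{Y,Z',W}^{-1}\circ(\eta_Z\otimes\id_W)\ .
\end{equation}
Choose $f$ such that $(f,g,h,w)$ is generic, a non-zero $E\in\cC_{fg}$, and write $X=E/Y$. Then
\begin{equation}
\begin{aligned}
&\alpha_{E,Z',W}\circ(\id_E\otimes\mu)\circ\kappa_{E,Y,Z\otimes W}\\
&\quad=\big((\varepsilon_E\otimes\id)\otimes\id\big)\circ\alpha_{X\otimes Y,Z',W}\circ\alpha_{X,Y,Z'\otimes W}\circ(\id\otimes\alpha^{-1}_{Y,Z',W})\circ\big(\id\otimes(\eta_Z\otimes\id)\big)\\
&\quad=\big((\varepsilon_E\otimes\id)\otimes\id\big)\circ(\alpha_{X,Y,Z'}\otimes\id)\circ\alpha_{X,Y\otimes Z',W}\circ\big(\id\otimes(\eta_Z\otimes\id)\big)\\
&\quad=(\kappa_{E,Y,Z}\otimes\id_W)\circ\alpha_{X,Z,W}\ ,
\end{aligned}
\end{equation}
where the middle step is the pentagon equation. By (F2), $\id_E\otimes\mu$ is invertible, and hence so is $\mu$.
\end{proof}

\begin{proposition}\label{prop:generic-components}
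For $g\in U$, the functor $L\colon\cC_g\to\hC_g$ is an equivalence, and every object of $\hC_g$ has a left and a right dual.
\end{proposition}

\begin{proof}
Call a multiplier \emph{inner} if it is isomorphic to some $L(X)$. By Lemma~\ref{lem:ff}, direct summands of inner multipliers are inner, and so are cokernels of morphisms between them.

We first claim that $F\,L(Z)$ is inner whenever $F\in\hC_x$, $Z\in\cC_z$ and $xz\in U$, even if $z$ is outside the domain of $F$. Choose $z'$ in that domain and adjacent to $z$. By Lemma~\ref{lem:summand}, $Z$ is a summand of some $Z'\otimes W$ with $Z'\in\cC_{z'}$. The pair $(xz',z'^{-1}z)$ is generic, so by~\eqref{eq:FL} the multiplier $F\,L(Z)$ is a summand of
\begin{equation}
F\,L(Z')\,L(W)\cong L(F(Z'))\,L(W)\cong L(F(Z')\otimes W)\ .
\end{equation}
This proves the claim.

Now let $F\in\hC_g$, and put $A=L(X)$ for a non-zero $X\in\cC_g$. As $X\otimes-$ is faithful, the counit $A^*A\to\one$ is an epimorphism. So $F$ is a quotient of $(FA^*)A$, which is inner by the claim. The same applies to the kernel of this quotient map. Hence $F$ is the cokernel of a morphism of inner multipliers, and is inner.

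By Lemma~\ref{lem:left-dual}, taking left duals is a fully faithful contravariant functor $\hC_g\to\hC_{g^{-1}}$. Both categories are finite semisimple, so it is injective on isomorphism classes of simple objects. The same holds for $g^{-1}$, so it is bijective on them. Thus every object of generic degree is a left dual, and therefore has a right dual.
\end{proof}

\subsection{Finiteness, rigidity and uniqueness}

\begin{proof}[Proof of Theorem~\ref{thm:regularisation}]
(1) Let $x$ be any degree. Choose $z$ with $z,xz\in U$ and a simple $Z\in\cC_z$, and put $A=L(Z)$. Consider the exact functor
\begin{equation}\label{eq:right-mult}
\hC_x\longrightarrow\hC_{xz}\simeq\cC_{xz}\ ,\qquad F\longmapsto FA\ .
\end{equation}
It is faithful. Indeed, if it kills $\varphi$, then $\varphi_{Z\otimes W}=0$ for all $W$ of almost all degrees, and so $\varphi=0$ by Lemma~\ref{lem:summand}. Therefore objects of $\hC_x$ have finite length and morphism spaces have finite dimension. For $x=1_a$ we also see that $\End(\one)$ embeds into $\End(A)=\K$.

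Let $Q$ be the sum of the simple objects of $\hC_{xz}$, and put $P=Q\,{}^*\!A$. Then
\begin{equation}\label{eq:generator}
\Hom(P,F)\cong\Hom(Q,FA)\ ,
\end{equation}
so $P$ is a projective generator. It is non-zero by (F1). Hence $\hC_x$ is a non-zero finite abelian category.

As a product of two objects of generic degree, $P$ has both duals. Every $F\in\hC_x$ is a cokernel of a morphism $P^{\oplus n'}\to P^{\oplus n}$. The assignments $F\mapsto F^l$ and $F\mapsto F^r$ turn cokernels into kernels, and the mates~\eqref{eq:mates} are natural in $F$. They are invertible for $P$, hence also for $F$. So $F$ has both duals. Together with Proposition~\ref{prop:generic-components} and~\eqref{eq:FL}, this proves (1).

(2) For $B\in\cA_x$ let $\Phi(B)$ be the multiplier $B\otimes-$, with $m$ the associator of $\cA$. Then $\Phi$ is exact and monoidal, and it equals $L$ in generic degrees. With $z$ and $Z$ as above, let $Q$ now be the sum of the simple objects of $\cA_{xz}$, and put $P=Q\otimes{}^*Z$. The adjunction~\eqref{eq:generator} holds in both $\cA$ and $\hC$, and is preserved by $\Phi$. So $P$ and $\Phi(P)$ are projective generators. Moreover $\Phi$ is bijective on $\End(P)$, because it is an equivalence in degree $xz$. An exact functor with these properties is an equivalence.
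\end{proof}

\begin{remark}
The proof of (F2) in Proposition~\ref{prop:restriction} only uses duals. So let $\mathcal B$ be any graded rigid linear monoidal category, not necessarily abelian, whose components over $U$ are non-zero, finite semisimple and satisfy (F1). Then $B\mapsto B\otimes-$ is a monoidal functor from $\mathcal B$ to a finite graded tensor category, and it is an equivalence in all generic degrees.
\end{remark}

\subsection{Extension of morphisms and equivalences}

Let $\cA$ and $\cA'$ be finite $\cG$-graded tensor categories which are semisimple over $U$. We suppress associators from now on.

\begin{lemma}\label{lem:descent}
Let $F,F'\in\cA_x$. Suppose that for $z$ in a domain $D$ we are given morphisms $\varphi_Z\colon F\otimes Z\to F'\otimes Z$, natural in $Z\in\cA_z$. Suppose that for each $z\in D$ we have
\begin{equation}\label{eq:descent}
\varphi_{Z\otimes W}=\varphi_Z\otimes\id_W
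\end{equation}
for all $W$ of almost all degrees. Then there is a unique $\psi\colon F\to F'$ with $\varphi_Z=\psi\otimes\id_Z$ for almost all $z$. It is invertible if the $\varphi_Z$ are.
\end{lemma}

\begin{proof}
Shrink $D$ so that $z,xz\in U$ on it. Let $z,z'\in D$ and $W\in\cA_{z^{-1}z'}$. For non-zero $W'$ of almost all degrees, the hypothesis applies both to $(Z\otimes W,W')$ and to $(Z,W\otimes W')$, so that
\begin{equation}
\varphi_{Z\otimes W}\otimes\id_{W'}=\varphi_{Z\otimes W\otimes W'}=\varphi_Z\otimes\id_W\otimes\id_{W'}\ .
\end{equation}
Thus~\eqref{eq:descent} holds for all $z,z'\in D$, and $\varphi$ is a morphism $\Phi(F)\to\Phi(F')$. Now use that $\Phi$ is fully faithful.
\end{proof}

\begin{proposition}\label{prop:equivalences}
Let $\sigma$ be an automorphism of $\cG$ preserving $U$. Restriction is an equivalence from the groupoid of monoidal equivalences $\cA\to\cA'$ covering $\sigma$ to the groupoid of equivalences $\cA|_U\to\cA'|_U$ covering $\sigma$.
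\end{proposition}

\begin{proof}
An equivalence $\Psi$ of the generic parts induces a monoidal equivalence $F\mapsto\Psi F\Psi^{-1}$ of the categories of multipliers. Its monoidal structure gives isomorphisms $\Psi L(X)\Psi^{-1}\cong L(\Psi X)$ which respect tensor products. By Theorem~\ref{thm:regularisation}\,(2), restriction is essentially surjective.

Let $\Psi,\Psi'\colon\cA\to\cA'$ be monoidal equivalences, and let $\tau$ be an isomorphism of their restrictions. For $F\in\cA_x$, apply Lemma~\ref{lem:descent} in $\cA'$ to
\begin{equation}
(\id\otimes\tau_Z^{-1})\circ\tau_{F\otimes Z}\colon\ \Psi F\otimes\Psi Z\longrightarrow\Psi'F\otimes\Psi Z\ .
\end{equation}
We obtain a unique isomorphism $\tau_F$ with $\tau_{F\otimes Z}=\tau_F\otimes\tau_Z$ for almost all $z$. It is natural in $F$ and agrees with the given one if $x\in U$. It is monoidal, because
\begin{equation}
\tau_{F\otimes F'}\otimes\tau_Z=\tau_{F\otimes F'\otimes Z}=\tau_F\otimes\tau_{F'\otimes Z}=\tau_F\otimes\tau_{F'}\otimes\tau_Z
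\end{equation}
for almost all $z$. Any monoidal extension of $\tau$ satisfies the equation which defines $\tau_F$, so the extension is unique.
\end{proof}

\section{$\chi$-Crossed braided and ribbon structures}\label{sec:crossed}

We now take $\cG$ to be a group $G$. We extend generic crossed structures to the regularisation (Theorem~\ref{thm:crossed}), describe where it fails to be semisimple (Proposition~\ref{prop:locus}), and extend modified traces (Proposition~\ref{prop:trace}). We identify $\cC$ with $\hC|_U$ and write $\otimes$ for the product of $\hC$.

\subsection{Extension of crossed structures}

Let $\chi\colon G\to H$ be a crossed module. That is, $H$ acts on $G$ by automorphisms, and $\chi$ is a homomorphism with $\chi(h\rhd g)=h\chi(g)h^{-1}$ and $\chi(g)\rhd g'=gg'g^{-1}$. We assume that $U$ is $H$-stable, so it is also stable under conjugation.

An $H$-crossed action on a $G$-graded monoidal category is a monoidal action in which ${}^h(-)$ covers $h\rhd-$. For $g\in G$ we abbreviate ${}^{\chi(g)}(-)$ to ${}^g(-)$. Such an action can be made strict~\cite{Ga17},~\cite[Rem.\,2.7]{GRW26}.

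In the strict case, let $F,F',F''$ be homogeneous, with $F$ and $F'$ of degrees $x$ and $x'$. A $\chi$-crossed braiding~\cite[Def.\,4.4]{GRW26} is a natural family of isomorphisms $c_{F,F'}\colon F\otimes F'\to{}^xF'\otimes F$ such that
\begin{align}
c_{F\otimes F',F''}&=(c_{F,{}^{x'}F''}\otimes\id)\circ(\id\otimes c_{F',F''})\ ,\tag{B2}\label{B2}\\
c_{F,F'\otimes F''}&=(\id\otimes c_{F,F''})\circ(c_{F,F'}\otimes\id)\ ,\tag{B3}\label{B3}\\
{}^hc_{F,F'}&=c_{{}^hF,{}^hF'}\ .\tag{B4}\label{B4}
\end{align}
By these identities the double braidings
\begin{equation}
c_{{}^{xx'}F',{}^xF}\circ c_{{}^xF,{}^{x'}F'}\colon\ {}^xF\otimes{}^{x'}F'\longrightarrow{}^{xx'}(F\otimes F')
\end{equation}
make $\Theta(F)={}^xF$ a degree-preserving monoidal autoequivalence. A balancing~\cite[Def.\,4.6]{GRW26} is a monoidal natural isomorphism $\vartheta\colon\id\Rightarrow\Theta$ with ${}^h\vartheta_F=\vartheta_{{}^hF}$. It is a ribbon twist if
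\begin{equation}\label{RB1}
(\vartheta_F)^*={}^x\vartheta_{F^*}\tag{RB1}
\end{equation}
under the canonical identification $({}^xF)^*\cong{}^x(F^*)$.

\begin{definition}
A \emph{generic $H$-crossed action} on $\cC$ is a monoidal functor from $H$ to the $2$-group of autoequivalences of $\cC$, such that ${}^h(-)$ covers $h\rhd-$. A \emph{generic $\chi$-crossed braiding} is a natural family of isomorphisms $C_{X,Y}$, given for generic pairs of degrees, which satisfies \eqref{B2}--\eqref{B4} whenever all tensor products in the corresponding non-strict diagram are defined in $\cC$. \emph{Generic balancings} and \emph{generic ribbon twists} are defined in the same way, with $\vartheta_X$ given for $X$ of generic degree.
\end{definition}

\begin{theorem}\label{thm:crossed}
Let $\cC$ be a generic fusion category over $(G,U)$ with a generic $H$-crossed action.
\begin{enumerate}
\item The action extends to $\hC$, uniquely up to a unique isomorphism.
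\item Every generic $\chi$-crossed braiding extends to a unique $\chi$-crossed braiding on $\hC$.
\item Every generic balancing (resp.\ ribbon twist) extends to a unique balancing (resp.\ ribbon twist) on $\hC$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Proposition~\ref{prop:equivalences}. For the rest we pass to a strict model of $\hC$. Objects $Y,Y',Z,W$ have degrees $y,y',z,w$, and we put $Y_z={}^{z^{-1}}Y$. This object has degree $z^{-1}yz$, which lies in $U$ if $y$ does.

\smallskip
\noindent\emph{Step 1: the first argument.}
Let $F\in\hC_x$ and $y\in U$. For almost all $z$ the degrees $z,xz,yz,xyz$ lie in $U$, and we can define
\begin{equation}
\varphi_Z=C_{F\otimes Z,Y_z}\circ(\id_F\otimes C_{Z,Y_z})^{-1}\colon\ F\otimes Y\otimes Z\longrightarrow{}^xY\otimes F\otimes Z\ .
\end{equation}
If $z$ and $zw$ are two such degrees, then the generic identity~\eqref{B2} applies to $(Z,W,Y_{zw})$ and to $(F\otimes Z,W,Y_{zw})$ as soon as $w$ and $z^{-1}yzw$ lie in $U$. For fixed $z$, all of this holds for almost all $w$. The two factors $C_{W,Y_{zw}}$ cancel, and we get $\varphi_{Z\otimes W}=\varphi_Z\otimes\id_W$. By Lemma~\ref{lem:descent} there is a unique isomorphism $c_{F,Y}$ such that
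\begin{equation}\label{eq:step1}
C_{F\otimes Z,Y_z}=(c_{F,Y}\otimes\id_Z)\circ(\id_F\otimes C_{Z,Y_z})\qquad\text{for almost all }z\ .
\end{equation}
It is natural in $F$ and $Y$. If $(x,y)$ is generic, then $C_{F,Y}$ satisfies~\eqref{eq:step1} by~\eqref{B2}, so $c_{F,Y}=C_{F,Y}$.

\smallskip
\noindent\emph{Step 2: partial hexagons.}
The identity~\eqref{B2} holds for $(F,F',Y)$ with $F,F'$ arbitrary and $y\in U$. To see this, tensor both sides with $\id_Z$ and precompose with $\id\otimes C_{Z,Y_z}$. By~\eqref{eq:step1}, used with the auxiliary objects $Z$ and $F'\otimes Z$, both sides become $C_{F\otimes F'\otimes Z,Y_z}$.

The identity~\eqref{B3} holds for $(F,Y,Y')$ with $F$ arbitrary and $(y,y')$ generic. Indeed, for almost all $z$ its generic version applies to $(F\otimes Z,Y_z,Y'_z)$ and to $(Z,Y_z,Y'_z)$. Together with~\eqref{eq:step1} and the interchange law, this gives
\begin{equation}
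\begin{aligned}
C_{F\otimes Z,\,Y_z\otimes Y'_z}
&=(\id\otimes C_{F\otimes Z,Y'_z})\circ(C_{F\otimes Z,Y_z}\otimes\id)\\
&=(\id\otimes c_{F,Y'}\otimes\id_Z)\circ(c_{F,Y}\otimes\id_{Y'\otimes Z})\circ(\id_F\otimes C_{Z,\,Y_z\otimes Y'_z})\ .
\end{aligned}
\end{equation}
Now compare with~\eqref{eq:step1} for $Y\otimes Y'$.

\smallskip
\noindent\emph{Step 3: the second argument.}
Let $F\in\hC_x$ and $F'\in\hC_{x'}$. For $z,x'z\in U$ consider
\begin{equation}
(\id\otimes c_{F,Z})^{-1}\circ c_{F,F'\otimes Z}\colon\ F\otimes F'\otimes Z\longrightarrow{}^xF'\otimes F\otimes Z\ .
\end{equation}
These morphisms satisfy~\eqref{eq:descent}, by~\eqref{B3} for $(F,F'\otimes Z,W)$ and $(F,Z,W)$. So there is a unique natural isomorphism $c_{F,F'}$ with
\begin{equation}\label{eq:step3}
c_{F,F'\otimes Z}=(\id\otimes c_{F,Z})\circ(c_{F,F'}\otimes\id_Z)\qquad\text{for almost all }z\ .
\end{equation}
By Step 2 it agrees with the one from Step 1 if $x'\in U$.

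\smallskip
\noindent\emph{Step 4: the axioms.}
To prove~\eqref{B3}, tensor both sides with $\id_Z$ and compose with $\id\otimes c_{F,Z}$. By~\eqref{eq:step3}, both sides become $c_{F,F'\otimes F''\otimes Z}$.

To prove~\eqref{B2}, fix $F,F'$ and let $d_{F''}$ denote either of its two sides. By~\eqref{B3} and the interchange law, both satisfy
\begin{equation}
d_{F''\otimes Z}=(\id\otimes d_Z)\circ(d_{F''}\otimes\id_Z)\ .
\end{equation}
By Step 2 they agree on $Z$ and on $F''\otimes Z$ for almost all $z$. Hence they agree on $F''$.

Any extension of $C$ which satisfies~\eqref{B2} and~\eqref{B3} also satisfies~\eqref{eq:step1} and~\eqref{eq:step3}, so it equals $c$. This proves uniqueness. Applied to the family ${}^{h^{-1}}(c_{{}^hF,{}^hF'})$, it also proves~\eqref{B4}.

\smallskip
\noindent\emph{Step 5: twists.}
A generic balancing is an isomorphism between the restrictions of $\id$ and $\Theta$. By Proposition~\ref{prop:equivalences} it extends to a unique monoidal isomorphism $\vartheta\colon\id\Rightarrow\Theta$. The family ${}^{h^{-1}}(\vartheta_{{}^hF})$ is another such extension, so it equals $\vartheta$.

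Finally, define $\vartheta'$ by $(\vartheta'_F)^*={}^x\vartheta_{F^*}$. The transpose of a double braiding is a double braiding, so $\vartheta'$ is again a monoidal isomorphism $\id\Rightarrow\Theta$. If~\eqref{RB1} holds in generic degrees, then $\vartheta'=\vartheta$ by uniqueness.
\end{proof}

The last argument is a crossed version of the ribbon criterion for generically semisimple categories in~\cite{GP18}.

\subsection{The non-semisimple locus}

\begin{proposition}\label{prop:locus}
Let $\cC$ carry a generic $\chi$-crossed braiding, and let $\Sigma$ be the set of $g\in G$ for which $\hC_g$ is not semisimple.
\begin{enumerate}
\item If $g\in\Sigma$, then $g^n\in\Sigma$ for all $n\in\mathbb Z$.
\item If $G=(\mathbb C^\times)^r$ and $U$ contains a non-empty Zariski open set, then the Zariski closure of $\Sigma$ is a finite union of proper algebraic subgroups.
\end{enumerate}
\end{proposition}

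\begin{proof}
(1) By duality we may assume $n\ge0$. Suppose that $\hC_{g^n}$ is semisimple and let $X\in\hC_g$. By the zig-zag identity, $X$ is a retract of
\begin{equation}
X\otimes X^*\otimes X\cong{}^g(X^*)\otimes X\otimes X\ .
\end{equation}
By induction, $X$ is a retract of $F\otimes X^{\otimes n}$ for some $F$. As $X^{\otimes n}$ is projective, so is $X$. Thus $\hC_g$ is semisimple.

(2) The closure $\overline\Sigma$ is a proper closed subset, stable under all power maps. So it is the union of the algebraic subgroups which it contains. A torus has countably many algebraic subgroups, and an irreducible complex variety is not a countable union of proper closed subsets. Hence each irreducible component of $\overline\Sigma$ lies in one of these subgroups.
\end{proof}

For $r=1$, the regularisation is thus semisimple away from finitely many roots of unity, wherever the original $6j$-symbols may have been singular.

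\subsection{Spherical structures}

No crossed module is needed in this subsection. The double dual of $\hC$ restricts to an autoequivalence of $\cC$. By Proposition~\ref{prop:equivalences}, an isomorphism $\id\Rightarrow(-)^{**}$ on $\cC$ extends to a unique pivotal structure on $\hC$.

A \emph{generic spherical structure} is such an isomorphism, together with cyclic linear forms $\mt_X\colon\End(X)\to\K$ for $X$ of generic degree. We require that $\mt_X(\id_X)\ne0$ for simple $X$, and that for generic pairs
\begin{equation}\label{eq:ptr}
\mt_{X\otimes Y}(u)=\mt_X(\ptr_Y(u))=\mt_Y(\ptr_X(u))\ .
\end{equation}
Here $\ptr_Y$ and $\ptr_X$ are the right and left partial traces. Recall that a \emph{modified trace} is a cyclic family $\mt_P$ on all projective objects $P$, compatible with left and right partial traces over arbitrary objects~\cite{GPV13}.

\begin{proposition}\label{prop:trace}
The forms $\mt_X$ extend to a unique modified trace on $\hC$. For every projective $P$, the pairing $\Hom(\one,P)\times\Hom(P,\one)\to\K$, $(u,v)\mapsto\mt_P(u\circ v)$, is non-degenerate.
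\end{proposition}

\begin{proof}
Let $P\in\hC_x$ be projective and $u\in\End(P)$. Choose non-zero $Y,Z$ with $y,z,yx,xz,yxz\in U$. Evaluation maps are epimorphisms, and they split after tensoring with $P$. So there are $\tilde u\in\End(P\otimes Z)$ with $\ptr_Z(\tilde u)=u$, and $e\in\End(Y\otimes P)$ with $\ptr_Y(e)=\id_P$. By~\eqref{eq:ptr},
\begin{equation}
\mt_{P\otimes Z}(\tilde u)=\mt_{Y\otimes P\otimes Z}\big((e\otimes\id_Z)\circ(\id_Y\otimes\tilde u)\big)=\mt_{Y\otimes P}\big(e\circ(\id_Y\otimes u)\big)\ .
\end{equation}
One $Y$ serves for any two choices of $Z$. Hence $\mt_P(u)\coloneqq\mt_{P\otimes Z}(\tilde u)$ is well-defined, and it is the only possible extension. By the mirror argument it can equally be computed from any lift of $u$ to $Y\otimes P$.

For $u\colon P\to P'$ and $u'\colon P'\to P$, lift $u$ to $\tilde u\colon P\otimes Z\to P'\otimes Z$. Cyclicity for $\tilde u$ and $u'\otimes\id_Z$ gives cyclicity for $u$ and $u'$. For arbitrary $F$, a lift of $u\in\End(P\otimes F)$ along $Z$ is also a lift of $\ptr_F(u)$ along $F\otimes Z$, and the latter object has generic degree for almost all $z$. This gives the right partial trace property. The left one is its mirror image.

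If $u\colon\one\to P$ is non-zero, then $u\otimes\id_Z$ is a non-zero morphism in the semisimple category $\cC_z$. So there is $\tilde v$ with $\mt_{P\otimes Z}((u\otimes\id_Z)\circ\tilde v)\ne0$, and then $\mt_P(u\circ\ptr_Z(\tilde v))\neq0$. The other argument of the pairing is treated in the same way.
\end{proof}

Thus $\hC$ is a $G$-finite spherical tensor category in the terminology of~\cite{CGHP26}. It is shown there that such a category is $G$-chromatic, and that its graded skein modules are the state spaces of a finite-dimensional homotopy quantum field theory on non-compact $G$-decorated cobordisms~\cite[Introduction and Thm.\,6.7]{CGHP26}. We obtain:

\begin{corollary}\label{cor:hqft}
Every generic fusion category over a group $G$ with a generic spherical structure determines a non-compact $(2+1)$-dimensional $G$-HQFT. It is defined for all flat $G$-bundles, including the trivial one.
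\end{corollary}

\section{The pentagon equation with parameters}\label{sec:pentagon}

In this section $\cG$ is the pair groupoid of a non-empty set $I$. We identify the parameters of a generic fusion category with module categories (Theorem~\ref{thm:modules}), and then treat the matrix pentagon equation (Theorem~\ref{thm:matrix}).

\subsection{Parameters as module categories}

Let $\cD$ be a finite tensor category, and let $(\cM_a)_{a\in I}$ be indecomposable exact left $\cD$-module categories. The categories $\Fun_\cD(\cM_a,\cM_c)$ of right exact module functors form a finite $\cG$-graded tensor category under composition, written from left to right~\cite[Sec.\,7.11--7.12]{EGNO15}. If they are semisimple for $(a,c)\in U$, we obtain a generic fusion category by Proposition~\ref{prop:restriction}.

\begin{lemma}\label{lem:morita}
Let $\cA$ be a finite $\cG$-graded tensor category and let $b\in I$. Put $\cD=\cA_{bb}$ and $\cM_a=\cA_{ba}$. Then the $\cM_a$ are indecomposable exact $\cD$-module categories, and the functors
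\begin{equation}\label{eq:morita}
\cA_{ac}\longrightarrow\Fun_\cD(\cM_a,\cM_c)\ ,\qquad Y\longmapsto-\otimes Y\ ,
\end{equation}
form a graded monoidal equivalence.
\end{lemma}

\begin{proof}
Exactness holds because the projective objects form an ideal. For any non-zero $A\in\cM_a$, each $M\in\cM_a$ is a quotient of $(M\otimes A^*)\otimes A$. So $\cM_a$ is indecomposable.

Consider the algebra $R=A\otimes A^*$ in $\cD$. The functor $-\otimes A^*\colon\cM_a\to\cD$ is exact and faithful, with left adjoint $-\otimes A$. By the monadicity theorem it identifies $\cM_a$ with right $R$-modules in $\cD$. Hence evaluation at $A$ identifies $\Fun_\cD(\cM_a,\cM_c)$ with left $R$-modules in $\cM_c$, see~\cite[Prop.\,7.11.1]{EGNO15}. The functor $A\otimes-\colon\cA_{ac}\to\cM_c$ is exact and faithful, with left adjoint $A^*\otimes-$, so it identifies $\cA_{ac}$ with the same category. Thus~\eqref{eq:morita} is an equivalence. The associator of $\cA$ makes it monoidal.
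\end{proof}

\begin{theorem}\label{thm:modules}
Every generic fusion category over $(\cG,U)$ is equivalent to one of the form $\cC_{ac}=\Fun_\cD(\cM_a,\cM_c)$. The pair $(\cD,(\cM_a)_{a\in I})$ is unique up to a Morita equivalence which matches the module categories.
\end{theorem}

\begin{proof}
For existence, apply Lemma~\ref{lem:morita} to $\hC$. Suppose that $(\cD',(\cM'_a))$ is another such pair. By Theorem~\ref{thm:regularisation}\,(2), we have $\Fun_{\cD'}(\cM'_a,\cM'_c)\simeq\hC_{ac}$ for all $a,c$, compatibly with composition. So $\cD=\hC_{bb}$ is the dual of $\cD'$ with respect to $\cM'_b$. The resulting Morita equivalence sends $\cM'_a$ to $\Fun_{\cD'}(\cM'_b,\cM'_a)\simeq\cM_a$.
\end{proof}

In characteristic zero, a fusion category has only finitely many indecomposable semisimple module categories~\cite[Cor.\,2.35]{ENO05}. So if infinitely many of the $\cM_a$ are inequivalent, then $\cD$ is not semisimple.

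\subsection{Matrix solutions}

Let $I$ be infinite and $U=\{(a,b)\mid a\neq b\}$, and let $S$ be a solution of~\eqref{eq:pentagon} with $V=\K^N$. Take $\cC_{ab}=\vect$, with simple object $X_{ab}$, and set
\begin{equation}
X_{ab}\otimes X_{bc}=V_{abc}\otimes X_{ac}\ ,\qquad V_{abc}=V\ .
\end{equation}
An associator is a family of isomorphisms $V_{abd}\otimes V_{bcd}\to V_{abc}\otimes V_{acd}$, and we take it to be $S_{abcd}$. The pentagon axiom is then~\eqref{eq:pentagon}, and equivalences are gauge transformations.

We have $X_{ac}/X_{bc}=V_{abc}^*\otimes X_{ab}$ and $X_{bc}\ld X_{bd}=V_{bcd}^*\otimes X_{cd}$. So $\kappa$ is the linear map
\begin{equation}
V_{abc}^*\otimes V_{abd}\longrightarrow V_{bcd}^*\otimes V_{acd}
\end{equation}
given by contraction with $S_{abcd}$. Thus (F2) says exactly that $S$ is non-degenerate, while (F1) is automatic. In particular, the cyclic solutions are non-degenerate by Proposition~\ref{prop:restriction}.

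We will use two classification results. Both are stated for $\mathrm{char}(\K)=0$ and $N$ prime, in the notation of Example~\ref{ex:cyclic}.
\begin{itemize}
\item A non-semisimple Hopf algebra of dimension $N^2$ is a Taft algebra $T_q$~\cite{Ng02}.
\item Every indecomposable exact module category over $\Rep(T_q)$ is the category of modules over one of the $T_q$-comodule algebras
\begin{equation}\label{eq:taft-list}
\K\ ,\qquad\K[k]/(k^N-1)\ ,\qquad\K[e]/(e^N-\xi)\ ,\qquad B_q/(e^N-\xi)\qquad(\xi\in\K)\ ,
\end{equation}
with coaction induced by $\Delta$. See~\cite[Prop.\,8.3]{Mo10}, and also~\cite[Thm.\,4.10]{EO04}.
\end{itemize}

\begin{theorem}\label{thm:matrix}
Let $\mathrm{char}(\K)=0$, let $I$ be infinite, and let $S$ be a non-degenerate solution of~\eqref{eq:pentagon} with $N>1$.
\begin{enumerate}
\item There are a non-semisimple Hopf algebra $K$ of dimension $N^2$ and pairwise inequivalent indecomposable exact $\Rep(K)$-module categories $(\cM_a)_{a\in I}$, such that $S$ is the associator for the composition of module functors between them. One $\cM_a$ is the regular module, and all others are given by fibre functors.
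\item If $N$ is prime, there are a primitive $N$-th root of unity $q$, a subset $I'\subset I$ omitting at most one point, and an injection $\lambda\colon I'\to\K$, such that on $I'$ the solution $S_{abcd}$ is gauge equivalent to $S^q_{\lambda(a)\lambda(b)\lambda(c)\lambda(d)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Fix $b\in I$, and put $\cD=\hC_{bb}$ and $\cM_a=\hC_{ba}$. For $a\neq b$ we have $\cM_a\simeq\vect$. So the formula $F\otimes X_{ba}\cong\omega_a(F)\otimes X_{ba}$ defines a fibre functor $\omega_a$ on $\cD$. Fix one such $a$. Then $\cD\simeq\Rep(K)$ for the finite-dimensional Hopf algebra $K=\End(\omega_a)$.

The object $R=X_{ba}\otimes X_{ba}^*$ satisfies
\begin{equation}
\Hom(F,R)\cong\Hom(F\otimes X_{ba},X_{ba})\cong\omega_a(F)^*\ ,
\end{equation}
so it is the coregular module $K^*$. The dual $X_{ba}^*$ is simple, hence isomorphic to $X_{ab}$. For $c\ne a,b$ we therefore get
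\begin{equation}
R\otimes X_{bc}\cong X_{ba}\otimes(X_{ab}\otimes X_{bc})\cong X_{bc}^{\oplus N^2}\ .
\end{equation}
Every fibre functor computes Frobenius--Perron dimensions, so $\dim K=\dim\omega_c(R)=N^2$.

Since $b$ was arbitrary, each $\hC_{aa}$ has Frobenius--Perron dimension $N^2>1$. If $\cM_a\simeq\cM_c$ with $a\ne c$, then Lemma~\ref{lem:morita} would give $\hC_{aa}\simeq\hC_{ac}\simeq\vect$, which is impossible. So the infinitely many $\cM_a$ are pairwise inequivalent, and $K$ is not semisimple. The description of $S$ is Lemma~\ref{lem:morita}.

(2) We now have $K\cong T_q$ for some $q$, so that $\cD\simeq\cT_0$ and $\cM_b\simeq\cT_0$. The only matrix algebras in the list~\eqref{eq:taft-list} are $\K$ and $B_q/(e^N-\xi)$ with $\xi\ne0$. By (1), the first occurs for at most one $a$. Let $I'$ be the complement of this point, or $I'=I$ if there is none. Then $\cM_a\simeq\cT_{\lambda(a)}$ for a map $\lambda\colon I'\to\K$ with $\lambda(b)=0$, and $\lambda$ is injective by (1).

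Apply Lemma~\ref{lem:morita} to $\hC$, and also to the graded tensor category with components $\cT_{\lambda(c)-\lambda(a)}$. We obtain equivalences
\begin{equation}
\hC_{ac}\simeq\Fun_{\cT_0}(\cT_{\lambda(a)},\cT_{\lambda(c)})\simeq\cT_{\lambda(c)-\lambda(a)}\qquad(a,c\in I')
\end{equation}
which are compatible with tensor products and associators. Their restriction to $a\neq c$ is the required gauge transformation.
\end{proof}

\begin{remark}
Non-degeneracy cannot be omitted. For a group $\Gamma$ of order $N$, the operator $S(g\otimes h)=g\otimes gh$ on $\K[\Gamma]^{\otimes2}$ is a constant solution of~\eqref{eq:pentagon}. As a tensor in $\End(V)\otimes\End(V)$ it has rank $N$, whereas a cyclic solution has rank $N^2$.
\end{remark}

\end{document}
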